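\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Ack}{Ack}

\title{How to Halve Temporal Cliques\\ to Find Smaller and Shorter Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal graph every edge can be used at one given time, and a temporal spanner is a set of edges through which all vertices reach each other in chronological order. Temporal cliques were recently shown to have spanners of linear size, with a bound of $7n$ edges. We prove that $7n/2-5$ edges always suffice and that such a spanner can be found in time $\bigO(n^2)$. For bi-cliques with $n$ vertices per side, we lower the best known bound from $14n$ to $6n-5$.

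We also show that sparse spanners can have very short paths. Every temporal clique has a spanner with $\bigO(n\log n)$ edges that connects all pairs within three hops, where the best previous bound was $n^{1+o(1)}$. With five hops, $\bigO(n\log^* n)$ edges suffice. With $2\alpha(n)+1$ hops, where $\alpha$ is the inverse Ackermann function, the size becomes linear.
\end{abstract}

\section{Introduction}

In a timetable or a log of meetings, a connection is useful only at the moment it takes place. \emph{Temporal graphs} model this by giving each edge a time label and admitting only paths whose labels do not decrease~\cite{KKK}. Such paths cannot be concatenated freely, so a spanning tree no longer certifies connectivity. One looks instead for a small \emph{temporal spanner}, a set of edges that contains a temporal path from every vertex to every other.

General temporal graphs may have no sparse spanner. Kempe, Kleinberg, and Kumar~\cite{KKK} gave examples that need $\Omega(n\log n)$ edges, and Axiotis and Fotakis~\cite{AF} gave examples that need $\Omega(n^2)$. Complete graphs behave better. Casteigts, Peters, and Schoeters~\cite{CPS} proved that $\bigO(n\log n)$ edges suffice for every temporal clique. Angrick et al.~\cite{Angrick} simplified this proof and obtained linear bounds for several classes of cliques. In June 2026, Balig\'acs~\cite{Bal} settled the order of growth by constructing spanners with $7n$ edges.

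This leaves two questions. The first is how many edges are really needed. For distinct labels, gossip theory gives a lower bound of $2n-4$~\cite{Bumby}, which is far from $7n$. The second is how long the paths in a sparse spanner must be. For a constant number of hops, the best known size is $n^{1+o(1)}$~\cite{BBBDZ}. In this paper, we improve the upper bounds for both questions.

\subsection{Our Contribution}

In the first part of the paper, we prove that every temporal clique on $n\ge2$ vertices has a spanner with at most $7n/2-5$ edges (Theorem~\ref{thm:main}). We work with bi-cliques, in which \emph{sources} have to reach \emph{targets}. The latest edge of each target is treated as already paid for, and we call the number of further edges needed the \emph{excess}. We show that the excess is less than five per source. For this we fix one target $d$, take the earlier half of its neighbors, and ask whether every source can reach $d$ through this half along a certain kind of short walk. Either answer lets us halve the instance cheaply. Passing from a clique to a bi-clique costs about $n$ edges and leaves $n/2$ sources in the worst case, which gives the total $n+5n/2$.

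In the second part, we bound the number of hops (Theorem~\ref{thm:hops}). We associate two stars with each source--target pair and observe that, among any two pairs, the stars of one connect the other within three hops. Finding a spanner thus becomes a domination problem in a tournament, and $\bigO(n\log n)$ edges suffice. A bootstrapping argument then trades two more hops for one level of the inverse Ackermann hierarchy. Table~\ref{tab:results} lists the results. All proofs are self-contained, except for one use of the minimax theorem.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Instance & Hops & Previous size & This paper\\
\midrule
clique & unrestricted & $7n$ \cite{Bal} & $7n/2-5$\\
$n\times n$ bi-clique & unrestricted & $14n$ \cite{Bal} & $6n-5$\\
clique & $3$ & $n^{1+2/\sqrt{\ln n}}$ \cite{BBBDZ} & $\bigO(n\log n)$\\
clique & $5$ & $n^{1+2/\sqrt{\ln n}}$ \cite{BBBDZ} & $\bigO(n\log^* n)$\\
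clique & $2\alpha(n)+1$ & $n^{1+2/\sqrt{\ln n}}$ \cite{BBBDZ} & $\bigO(n)$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the size of spanners.}
\label{tab:results}
\end{table}

\subsection{Detailed Discussion of Related Work}

Casteigts, Peters, and Schoeters~\cite{CPS} introduced \emph{dismountability}, where a vertex hands its obligations to another one and is deleted. They also used pivots, and their fireworks technique reduces the number of sources to $n/2$. Angrick et al.~\cite{Angrick} showed that the problems for cliques and bi-cliques agree up to a constant factor, and they carried dismountability over to bi-cliques. They found linear spanners in two different ways: through partial pivot-edges, and through one star on each side of the bi-clique (their reverted edges). We use their reduction to bi-cliques and their form of dismountability.

The closest work is that of Balig\'acs~\cite{Bal}. She defines \emph{extended stars} and proves a dichotomy: a large part of a bi-clique is covered either by two extended stars or by one star with many appended paths. Recursion gives $14n$ edges for bi-cliques. She obtains $7n$ for cliques from a reduction of Carnevale, Casteigts, and Corsini~\cite{CCC}. Section~\ref{sec:halving} has the same overall plan, a two-star case and a pivot case followed by recursion. Our savings come from the test that separates the cases, from the constructions in Lemmas~\ref{lem:fast} and~\ref{lem:slow}, and from sharing extremal edges between levels of the recursion. We also avoid the reduction of~\cite{CCC}, which spends up to four edges per deleted vertex and so does not by itself lead below $4n$.

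Bil\`o, D'Angelo, Gual\`a, Leucci, and Rossi~\cite{BDGLR} began the study of spanners with few hops. They achieved $2k-1$ hops with $\widetilde{\bigO}(kn^{1+1/k})$ edges and $\bigO(\log n)$ hops with $\bigO(n\log^2n)$ edges, and showed that two hops can require $\Omega(n^2)$ edges. Balig\'acs, Bil\`o, Bla\v{z}ej, Dumas, and Zych-Pawlewicz~\cite{BBBDZ} reached $n^{1+2/\sqrt{\ln n}}$ edges for three hops.

The stars in Section~\ref{sec:hops} are a version of the extended stars of~\cite{Bal}. We combine them with standard tools from other areas: greedy domination in tournaments~\cite{Erdos}, sampling from an optimal strategy of a tournament game~\cite{FR,BLT}, and the inverse Ackermann recursion known from range queries~\cite{Yao,AS}.

\section{Preliminaries}\label{sec:prelims}

A \emph{temporal graph} is a graph $(V,E)$ with a labeling $\lambda\colon E\to\mathbb{R}$. We write $\lambda(u,v)$ for the label of $\{u,v\}$. If edges carry several labels, our upper bounds apply after discarding all but one. A walk is \emph{temporal} if its labels do not decrease. Walks may repeat vertices and edges, since removing closed subwalks leaves a temporal path with the same ends and no more edges.

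We always assume that $\lambda$ is injective. This loses nothing: if ties are broken arbitrarily, every walk that is temporal afterwards was temporal before. For neighbors $u,u'$ of $v$, we write $u\preceq_v u'$ if $\lambda(u,v)\le\lambda(u',v)$, and $u\prec_v u'$ if the inequality is strict. Then $\prec_v$ is a linear order on the neighbors of $v$. Its first and last elements are the \emph{earliest neighbor} $\pi^-(v)$ and the \emph{latest neighbor} $\pi^+(v)$. A walk $v_1\to\dots\to v_r$ is temporal exactly if $v_{i-1}\preceq_{v_i}v_{i+1}$ for all $1<i<r$.

A set of edges \emph{covers} the ordered pair $(u,v)$ if it contains a temporal walk from $u$ to $v$. It does so \emph{within $h$ hops} if the walk has at most $h$ edges. A \emph{temporal clique} $C=(V,\lambda)$ is a complete temporal graph. A \emph{spanner} of $C$ is a set of edges that covers all pairs, and an \emph{$h$-spanner} covers them within $h$ hops.

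A \emph{temporal bi-clique} $D=(A,B,\lambda)$ is a complete bipartite temporal graph with non-empty sets $A$ of \emph{sources} and $B$ of \emph{targets}. A \emph{bi-spanner} covers all pairs in $A\times B$, and an \emph{$h$-bi-spanner} does so within $h$ hops. We write $D[A',B']$ for the bi-clique induced by $A'\subseteq A$ and $B'\subseteq B$. Let
\[
E^-(D)=\bigl\{\{a,\pi^-(a)\} : a\in A\bigr\}
\qquad\text{and}\qquad
E^+(D)=\bigl\{\{b,\pi^+(b)\} : b\in B\bigr\}.
\]

\begin{definition}[excess]
The \emph{excess} $\ex(D)$ is the minimum of $|S\setminus E^+(D)|$ over all bi-spanners $S$ of $D$.
\end{definition}

The \emph{mirror} of $D$ is the bi-clique $D^*=(B,A,-\lambda)$. Reading walks backwards gives the following.

\begin{observation}\label{obs:mirror}
$D$ and $D^*$ have the same bi-spanners, and $E^+(D^*)=E^-(D)$.
\end{observation}

\section{From Cliques to Bi-Cliques}\label{sec:reduction}

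This section shows that the excess is the right quantity to bound for cliques.

\begin{theorem}\label{thm:reduction}
For every temporal clique $C$ on $n\ge2$ vertices there is a bi-clique $D$ with $p\le n/2$ sources and $n$ targets such that $C$ has a spanner with at most $2(n-p)+\ex(D)$ edges.
\end{theorem}

We use the doubling construction of~\cite{Angrick}, restricted to a subset of the sources. Let $C=(V,\lambda)$ and $\emptyset\neq A\subseteq V$. The bi-clique $D_A$ has source set $A$ and one target $v'$ for each $v\in V$. For $v\ne a$, the edge $\{a,v'\}$ gets the label $\lambda(a,v)$. The edges $\{a,a'\}$ get a label larger than all others. Ties are then broken arbitrarily. The \emph{projection} of a set of edges of $D_A$ discards the edges $\{a,a'\}$ and replaces each other edge $\{a,v'\}$ by $\{a,v\}$. Projecting a temporal walk gives a temporal walk, so we have the following.

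\begin{observation}\label{obs:project}
If $S$ covers $(a,v')$ in $D_A$ within $h$ hops, then its projection covers $(a,v)$ in $C$ within $h$ hops.
\end{observation}

To choose $A$, we use a variant of the forward fireworks of~\cite{CPS}.

\begin{lemma}\label{lem:leaders}
Let $C=(V,\lambda)$ have $n\ge2$ vertices. There are a set $A\subseteq V$ with $1\le|A|\le n/2$ and a set $F$ of $n-|A|$ edges with the following property. Every $v\notin A$ has a temporal walk in $F$ to some $a\in A$ that ends with the earliest edge of $a$.
\end{lemma}

\begin{proof}
We partition $V$ into groups. Each group has a \emph{leader} $a$, the \emph{partner} $\pi^-(a)$, and possibly some \emph{followers}. Process the vertices $v$ by non-increasing value of $\lambda(v,\pi^-(v))$, skipping those already in a group. When $v$ is processed, let $u=\pi^-(v)$ and add $\{v,u\}$ to $F$. If $u$ is not in a group, start a new group with leader $v$ and partner $u$. Otherwise, make $v$ a follower in the group of $u$.

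In the second case, $u$ is a partner. Indeed, a leader or follower $u$ was processed before $v$, so $\lambda(u,\pi^-(u))\ge\lambda(u,v)$ and hence $\pi^-(u)=v$. But then $v$ would have been in a group since the turn of $u$. So $u=\pi^-(a)$ for a leader $a$ processed before $v$, and the walk $v\to u\to a$ is temporal.

Let $A$ be the set of leaders. Followers have the walk just described, and partners have a single edge to their leader. A group with $s$ vertices contributes $s-1$ edges to $F$, and $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $A$ and $F$ from Lemma~\ref{lem:leaders}, and let $p=|A|$ and $D=D_A$. Let $S$ be a bi-spanner of $D$ with $|S\setminus E^+(D)|=\ex(D)$. The set $E^+(D)$ has $n$ edges, among them the $p$ edges $\{a,a'\}$. So the projection of $S$ has at most $n-p+\ex(D)$ edges, and it covers $A\times V$ by Observation~\ref{obs:project}. Any other vertex reaches some $a\in A$ in $F$ through the earliest edge of $a$, and can continue along every temporal walk that starts in $a$. Adding $F$ therefore yields a spanner of the claimed size.
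\end{proof}

\section{Halving Bi-Cliques}\label{sec:halving}

We now bound the excess. We first state the bound and its consequence, which is our main result.

\begin{theorem}\label{thm:excess}
Every bi-clique $D$ with $p$ sources and $q$ targets satisfies
\[
\ex(D)\le 4p+\min(p,q)-5 .
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Every temporal clique on $n\ge2$ vertices has a spanner with at most $7n/2-5$ edges, and such a spanner can be computed in time $\bigO(n^2)$. Every temporal bi-clique with $p$ sources and $q$ targets has a bi-spanner with at most $5\min(p,q)+\max(p,q)-5$ edges.
\end{theorem}

Both theorems are proved at the end of the section.

\subsection{Reduced Bi-Cliques}

As in~\cite{Angrick}, a target $b$ is \emph{dismountable} if there is a target $b'$ with $b'\prec_{w}b$, where $w=\pi^+(b')$. We call a bi-clique \emph{reduced} if it has no dismountable target. Equivalently, each target $b$ is the latest neighbor of $\pi^+(b)$. In a reduced bi-clique, distinct targets have distinct latest neighbors, so $q\le p$.

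\begin{lemma}\label{lem:dismount}
If $b$ is dismountable, then $\ex(D)\le\ex(D-b)+1$. If $q>p$, there is a target $b$ with $\ex(D)\le\ex(D-b)$.
\end{lemma}

\begin{proof}
Let $b'$ and $w$ be as in the definition. Every temporal walk that ends in $b'$ can be extended by $b'\to w\to b$. Hence adding $\{b',w\}$ and $\{w,b\}$ to a bi-spanner of $D-b$ gives a bi-spanner of $D$. The first claim follows from $\{b',w\}\in E^+(D)$ and $E^+(D-b)\subseteq E^+(D)$. If $q>p$, two targets $b',b$ have the same latest neighbor $w$, say with $b'\prec_w b$. Then both added edges lie in $E^+(D)$.
\end{proof}

Until Section~\ref{sec:recursion}, let $D=(A,B,\lambda)$ be reduced with $p\ge2$. Fix any target $d$, and define the following.
\begin{itemize}
\item $X$ is the set of the first $k=\lfloor p/2\rfloor$ sources in the order $\prec_d$.
\item $t$ is the largest label of an edge between $X$ and $d$.
\item $Q=\{b\in B:\pi^+(b)\in X\}$ and $m=|Q|$.
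\end{itemize}
We have $m\le k$ because $D$ is reduced, and $d\notin Q$ because $k<p$. The targets outside $Q$ are easy to reach from $d$.

\begin{lemma}\label{lem:tail}
There is a set $S_0$ with $|S_0\setminus E^+(D)|\le q-m-1$ such that every temporal walk that arrives at $d$ by time $t$ can be extended, using edges of $S_0$, to every target in $B\setminus Q$.
\end{lemma}

\begin{proof}
For each of the $q-m-1$ targets $b\in B\setminus(Q\cup\{d\})$, let $w=\pi^+(b)$ and take the edges $\{d,w\}$ and $\{w,b\}$. The second lies in $E^+(D)$. Since $w\notin X$, we have $\lambda(d,w)>t$. Since $D$ is reduced, we have $d\prec_w b$.
\end{proof}

The next definition decides how we continue.

\begin{definition}[fast, slow]
A source $c$ is \emph{fast} if there are $b\in Q$ and $a\in X$ with $c\preceq_b a$ and $b\prec_a d$. Here $a=c$ is allowed. Otherwise, $c$ is \emph{slow}.
\end{definition}

A fast source reaches $d$ by time $t$ along $c\to b\to a\to d$. If all sources are fast, then $d$ acts as a pivot for $B\setminus Q$, and only the targets in $Q$ remain. A slow source, on the other hand, can pick up the sources in $X$ wherever $d$ is too late for them, and then only the sources outside $X$ remain.

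\subsection{Bi-Cliques With Only Fast Sources}

We want to route all sources to $d$. Most of the edges we use are earliest edges of the remaining instance, so the recursion can use them again.

\begin{lemma}\label{lem:fast}
Suppose that all sources are fast. Then $Q\neq\emptyset$. Moreover, with $D_1=D[A,Q]$, there is a set $S_1$ of at most $2m$ edges such that every source reaches $d$ by time $t$ along a temporal walk in $S_1\cup E^-(D_1)$.
\end{lemma}

\begin{proof}
The existence of a fast source implies $Q\ne\emptyset$. Let $\varphi(a)$ be the earliest neighbor of the source $a$ in $Q$, so that $E^-(D_1)$ consists of the edges $\{a,\varphi(a)\}$. Call $a$ a \emph{candidate} for $b\in Q$ if
\[
\text{(i) } a\in X \text{ and } b\prec_a d,\qquad\text{or}\qquad\text{(ii) } \varphi(a)=b .
\]
For each $b\in Q$ that has a candidate, let $\rho(b)$ be its $\prec_b$-last candidate, and let $t_b=\lambda(\rho(b),b)$. We handle these targets by decreasing $t_b$. For each one, we add at most two edges to $S_1$ and obtain a temporal walk from $b$ to $d$ that starts at time $t_b$ and arrives by time $t$. Write $u=\rho(b)$.

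Case 1: $u$ satisfies (i) for $b$. Add $\{b,u\}$ and $\{u,d\}$. The walk $b\to u\to d$ is as required.

Case 2: $u$ does not satisfy (i) for $b$. Then $\varphi(u)=b$, so $\{b,u\}\in E^-(D_1)$. As $u$ is fast, there are $b'\in Q$ and $a\in X$ with $u\preceq_{b'}a$ and $b'\prec_a d$. This $a$ satisfies (i) for $b'$, and therefore
\[
u\preceq_{b'}a\preceq_{b'}\rho(b').
\]
If $b'=b$, this forces $u=a$, contrary to the assumption of the case. So $b'\neq b=\varphi(u)$, and $t_b<\lambda(u,b')\le t_{b'}$. In particular, $b'$ has already been handled. Add $\{u,b'\}$, and follow $b\to u\to b'$ by the walk of $b'$.

Finally, every source $a$ is a candidate for $\varphi(a)$, so $\lambda(a,\varphi(a))\le t_{\varphi(a)}$. Thus $a$ can move to $\varphi(a)$ and continue along the walk of that target.
\end{proof}

\subsection{Bi-Cliques With a Slow Source}

Given a slow source $c$, we cover $X\times Q$ through $c$ and $d$. A direct construction would connect every target in $Q$ to both $c$ and a neighbor of $d$. We save about one edge per target by letting groups of targets share a single edge to $c$.

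\begin{lemma}\label{lem:slow}
Suppose that there is a slow source $c$. Then there is a set $S_2$ with $|S_2\setminus E^+(D)|\le 3k$ that covers $X\times Q$ and contains all edges between $X$ and $d$.
\end{lemma}

\begin{proof}
For $b\in Q$, consider the set $\{a\in X : c\preceq_b a\}$. It contains $\pi^+(b)$. Let $\eta(b)$ be its $\prec_d$-last element. Then
\begin{align}
&\pi^+(b)\preceq_d\eta(b), \label{eq:one}\\
&c\preceq_b\eta(b)\quad\text{and}\quad d\prec_{\eta(b)}b, \label{eq:two}\\
&a\prec_b c\quad\text{for all $a\in X$ with $\eta(b)\prec_d a$}. \label{eq:three}
\end{align}
The second part of \eqref{eq:two} holds because $c$ is slow and $b\ne d$. The other statements hold by the choice of $\eta(b)$.

\emph{Grouping the targets.} We assign each target in $Q$ to one source in $X$. Go through the sources $w\in X$ in the order $\prec_d$. At the turn of $w$, let $G$ be the set of unassigned targets $b\in Q$ with $\eta(b)=w$. If $G$ is empty, do nothing. Otherwise, call $w$ a \emph{hub}, and call the $\prec_w$-first element $r(w)$ of $G$ its \emph{relay}. Assign all of $G$ to $w$. If there is a target $b$ with $\pi^+(b)=w$, assign it to $w$ as well.

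This last target was unassigned before the turn of $w$. Indeed, it can be assigned only at the turn of $\pi^+(b)=w$ or of $\eta(b)$, and $\eta(b)$ does not precede $w$ by \eqref{eq:one}. It is also the latest neighbor of $w$, since $D$ is reduced. So every target in $Q$ is assigned exactly once, and
\begin{equation}\label{eq:four}
\eta(r(w))=w\qquad\text{and}\qquad r(w)\preceq_w b\ \text{ for all $b$ assigned to the hub $w$}.
\end{equation}

\emph{The edges.} The set $S_2$ consists of
\begin{enumerate}
\item[(a)] the edge $\{a,d\}$ for each $a\in X$;
\item[(b)] for each hub $w$, the edge $\{c,r(w)\}$ and the edges $\{w,b\}$ for all $b$ assigned to $w$;
\item[(c)] for each $a\in X$ that comes after some hub in $\prec_d$, the edge $\{a,z(a)\}$, where $z(a)$ is the $\prec_c$-first element of $\{r(w): w\text{ is a hub and } w\prec_d a\}$.
\end{enumerate}
Items (a) and (c) contribute at most $k$ edges each. Item (b) lists one edge per target in $Q$ and one per hub. For each hub of the form $\pi^+(b)$, one of the listed edges lies in $E^+(D)$. Exactly $m$ sources in $X$ have this form, so at most $k-m$ hubs do not. Hence (b) contributes at most $m+(k-m)=k$ edges outside $E^+(D)$.

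\emph{The walks.} Let $a\in X$, let $b\in Q$ be assigned to $w$, and write $r=r(w)$. By \eqref{eq:two} and \eqref{eq:four}, we have $c\preceq_r w$ and $d\prec_w r\preceq_w b$. If $a\preceq_d w$, then
\[
a\to d\to w\to b
\]
is a temporal walk in $S_2$. Otherwise $w\prec_d a$, so $z=z(a)$ is defined and $z\preceq_c r$. As $z$ is the relay of a hub that precedes $a$, we have $\eta(z)\prec_d a$, and \eqref{eq:three} gives $a\prec_z c$. Therefore
\[
a\to z\to c\to r\to w\to b
\]
is a temporal walk in $S_2$.
\end{proof}

\subsection{The Recursion}\label{sec:recursion}

It remains to add up the costs.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
We use induction on $p+q$. If $p=1$, all edges lie in $E^+(D)$, and the bound $0$ holds. Let $p\ge2$. If $q>p$, Lemma~\ref{lem:dismount} removes a target at no cost, and the claimed bound stays the same. If $q\le p$ and some target is dismountable, Lemma~\ref{lem:dismount} removes it at cost at most one, and the claimed bound drops by one. So assume that $D$ is reduced. Then $q\le p$, and we must show $\ex(D)\le4p+q-5$. Define $d,X,k,t,Q,m$ as above, and take $S_0$ from Lemma~\ref{lem:tail}.

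Case 1: all sources are fast. Take $D_1$ and $S_1$ from Lemma~\ref{lem:fast}. The mirror of $D_1$ has $m$ sources and $p$ targets, and $m<q$. By induction and Observation~\ref{obs:mirror}, $D_1$ has a bi-spanner $S'$ with $|S'\setminus E^-(D_1)|\le5m-5$. The set $S'$ covers $A\times Q$, and $S_0\cup S_1\cup E^-(D_1)$ covers $A\times(B\setminus Q)$. Since $|E^-(D_1)|=p$ and $m\le p/2$,
\[
\ex(D)\le(q-m-1)+2m+p+(5m-5)=p+q+6m-6\le 4p+q-6 .
\]

Case 2: some source is slow. Take $S_2$ from Lemma~\ref{lem:slow}. It covers $X\times Q$ and brings every source in $X$ to $d$ by time $t$, so $S_0\cup S_2$ covers $X\times B$. Let $D_2=D[A\setminus X,B]$. By induction, $D_2$ has a bi-spanner $S'$ with $|S'\setminus E^+(D_2)|\le5(p-k)-5$. Targets outside $Q$ have the same latest neighbor in $D_2$ as in $D$, so $|E^+(D_2)\setminus E^+(D)|\le m$. The set $S_0\cup S_2\cup S'$ is a bi-spanner of $D$. Since $2k+1\ge p$,
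\[
\ex(D)\le(q-m-1)+3k+m+5(p-k)-5=5p-(2k+1)+q-5\le4p+q-5 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a clique, Theorems~\ref{thm:reduction} and~\ref{thm:excess} give a spanner with at most
\[
2(n-p)+5p-5=2n+3p-5\le 7n/2-5
\]
edges. For a bi-clique we may assume $p\le q$ by Observation~\ref{obs:mirror}. Then there is a bi-spanner with at most $|E^+(D)|+\ex(D)\le q+5p-5$ edges.

For the running time, note that Lemma~\ref{lem:leaders} and the construction of $D_A$ take time $\bigO(n^2)$. Consider one call of the recursion on $p$ sources and $q$ targets. Deleting targets does not change the latest neighbors of the other targets. So we first keep, for each source $w$, only the $\prec_w$-first target $b$ with $\pi^+(b)=w$; these deletions are free. One pass over the at most $\min(p,q)$ remaining targets $b'$ then deletes everything that is dismountable through $b'$. This takes time $\bigO(pq)$.

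Next, we compute for each $b\in Q$ the $\prec_b$-last $a\in X$ with $b\prec_a d$, if there is one. Comparing each source with these identifies the fast sources and their witnesses. This step and the constructions of Lemmas~\ref{lem:tail}, \ref{lem:fast}, and~\ref{lem:slow} take time $\bigO(pq+p\log p)$. There is a single recursive call, with at most $\lceil p/2\rceil$ sources and at most $p$ targets. The total time is therefore $\bigO(n^2)$.
\end{proof}

\section{Spanners With Short Paths}\label{sec:hops}

The recursion of Section~\ref{sec:halving} lengthens the walks at every level. We now give a different construction that keeps them short. For integers $k,j\ge1$, define
\[
\Ack_1(j)=2^j,\qquad \Ack_{k+1}(1)=2,\qquad \Ack_{k+1}(j+1)=\Ack_k(\Ack_{k+1}(j)).
\]
Let $\alpha_k(n)$ be the least $j\ge 1$ with $\Ack_k(j)\ge n$. For $n\ge2$, we have $\alpha_1(n)=\lceil\log_2n\rceil$ and $\alpha_2(n)=\log^*n$. The inverse Ackermann function $\alpha(n)$ is the least $k\ge1$ with $\alpha_k(n)\le3$.

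\begin{theorem}\label{thm:hops}
For every $k\ge1$, every temporal clique on $n\ge2$ vertices has a $(2k+1)$-spanner with at most $37\,n\,\alpha_k(n)$ edges. In particular, it has a $(2\alpha(n)+1)$-spanner with at most $111n$ edges. The same bounds hold for bi-spanners of bi-cliques with $n$ vertices per side.
\end{theorem}

By Observation~\ref{obs:project} with $A=V$, it suffices to treat bi-cliques. Throughout this section, $N=|A|+|B|$ is the number of vertices of the bi-clique $D=(A,B,\lambda)$.

\subsection{Dominating Pairs}

For a source $c$, the set $\Star(c)$ contains all edges at $c$. In addition, for each source $a$ that satisfies $a\prec_z c$ for some target $z$, it contains the edge from $a$ to the $\prec_c$-first such $z$. For a target $d$, we define $\Star(d)$ by the same rule in the mirror $D^*$. Each of these sets has fewer than $N$ edges.

\begin{definition}[domination]
A pair $(c,d)\in A\times B$ \emph{dominates} a pair $(a,b)\in A\times B$ if $a\preceq_b c$ or $d\preceq_a b$.
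\end{definition}

\begin{lemma}\label{lem:star}
If $a\preceq_b c$, then $\Star(c)$ covers $(a,b)$ within three hops. If $d\preceq_a b$, then $\Star(d)$ does.
\end{lemma}

\begin{proof}
For $a=c$, use the direct edge. If $a\prec_b c$, then $\Star(c)$ contains an edge $\{a,z\}$ with $a\prec_z c$ and $z\preceq_c b$, so $a\to z\to c\to b$ is temporal. The second claim is the first one applied to $D^*$.
\end{proof}

The rest of the section rests on the following fact.

\begin{lemma}\label{lem:tournament}
Of any two pairs $(a,b),(c,d)\in A\times B$, not necessarily distinct, at least one dominates the other.
\end{lemma}

\begin{proof}
Otherwise $c\prec_b a$, $b\prec_a d$, $a\prec_d c$, and $d\prec_c b$. This says that
\[
\lambda(c,b)<\lambda(a,b)<\lambda(a,d)<\lambda(c,d)<\lambda(c,b),
\]
which is impossible.
\end{proof}

This already gives the case of three hops, with a better constant than in Theorem~\ref{thm:hops}.

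\begin{corollary}\label{cor:three}
Every temporal clique on $n$ vertices has a $3$-spanner with at most $4n\lceil\log_2n\rceil+n$ edges, and one can be computed in polynomial time.
\end{corollary}

\begin{proof}
Work in the bi-clique $D_V$, and start with the set $U$ of all $n^2$ pairs. By Lemma~\ref{lem:tournament} and averaging, some $(c,d)\in U$ dominates at least half of $U$. Add $\Star(c)\cup\Star(d)$, which has at most $4n$ edges, and remove the dominated pairs from $U$. They are covered within three hops by Lemma~\ref{lem:star}. After at most $\lceil\log_2n\rceil$ rounds, at most $n$ pairs remain, and we add their direct edges.
\end{proof}

\subsection{Trading Hops for Edges}

To go below $n\log n$, we arrange that the uncovered pairs are concentrated on few vertices. These vertices can then be treated again in a much smaller instance.

\begin{definition}[achievable]
A triple $(h,s,\delta)$ is \emph{achievable} if every bi-clique with $N$ vertices admits a random pair $(S,Z)$, where $S$ is a set of edges and $Z$ is a set of \emph{failed} vertices, such that
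\begin{enumerate}
\item $\mathbb{E}|S|\le sN$;
\item $\Pr[v\in Z]\le\delta$ for every vertex $v$;
\item in every outcome, $S$ covers $(A\setminus Z)\times(B\setminus Z)$ within $h$ hops.
\end{enumerate}
\end{definition}

Increasing any entry of an achievable triple keeps it achievable.

\begin{lemma}\label{lem:sample}
For every integer $\ell\ge1$, the triple $(3,2\ell,(3/4)^\ell)$ is achievable.
\end{lemma}

\begin{proof}
For pairs $e,f\in A\times B$, let $M_{fe}=1$ if $f$ dominates $e$, and $M_{fe}=0$ otherwise. By Lemma~\ref{lem:tournament}, every probability vector $\nu$ satisfies $\nu^{\top}M\nu\ge1/2$, and hence $\max_f(M\nu)_f\ge1/2$. By the minimax theorem, there is a distribution $\mu$ on pairs such that each fixed pair is dominated by $(c,d)\sim\mu$ with probability at least $1/2$. So for every $(a,b)$,
\begin{equation}\label{eq:quarter}
\Pr[a\preceq_b c]\ge1/4\qquad\text{or}\qquad\Pr[d\preceq_a b]\ge1/4 .
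\end{equation}
For a target $b$, let $g(b)$ be the $\prec_b$-last source with $\Pr[g(b)\preceq_b c]\ge1/4$. For a source $a$, let $g(a)$ be the $\prec_a$-first target with $\Pr[d\preceq_a g(a)]\ge1/4$. These exist, since $\pi^-(b)$ and $\pi^+(a)$ satisfy the respective conditions with probability one.

Draw $(c_1,d_1),\dots,(c_\ell,d_\ell)$ independently from $\mu$, and let $S$ be the union of their $2\ell$ stars. A target $b$ fails if no $i$ has $g(b)\preceq_b c_i$. A source $a$ fails if no $i$ has $d_i\preceq_a g(a)$. Each vertex fails with probability at most $(3/4)^\ell$.

Suppose that neither $a$ nor $b$ fails. In the first case of \eqref{eq:quarter}, we have $a\preceq_b g(b)\preceq_b c_i$ for some $i$. In the second, we have $d_i\preceq_a g(a)\preceq_a b$ for some $i$. In both cases Lemma~\ref{lem:star} applies.
\end{proof}

The next lemma repairs the failures of one construction by means of another that uses two hops fewer.

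\begin{lemma}\label{lem:boost}
If $(h+2,s,\delta)$ and $(h,s',\delta')$ are achievable, then so is $(h+2,\ s+1+2s'\delta,\ 2\delta')$.
\end{lemma}

\begin{proof}
Draw $(S,Z)$ according to the first triple. The pairs left to cover lie in $A\times Z_B$ or in $Z_A\times B$, where $Z_A=Z\cap A$ and $Z_B=Z\cap B$.

Consider $A\times Z_B$, and assume $Z_B\neq\emptyset$, as otherwise there is nothing to do. Let $\varphi(a)$ be the earliest neighbor of the source $a$ in $Z_B$, and add the $|A|$ edges $\{a,\varphi(a)\}$. Let $\sigma(a)$ be the $\prec_{\varphi(a)}$-last source $u$ with $\varphi(u)=\varphi(a)$. The set $A'=\sigma(A)$ has at most $|Z_B|$ elements, so $D'=D[A',Z_B]$ has at most $2|Z_B|$ vertices. The walk $a\to\varphi(a)\to\sigma(a)$ is temporal, uses added edges only, and ends with the earliest edge of $\sigma(a)$ in $D'$. It can therefore be followed by any temporal walk of $D'$ that starts in $\sigma(a)$.

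Draw $(S',Z')$ for $D'$ according to the second triple, and add $S'$. \emph{Mark} the targets in $Z'$ and all sources $a$ with $\sigma(a)\in Z'$. Every pair in $A\times Z_B$ with both ends unmarked is now covered within $h+2$ hops. Conditioned on $(S,Z)$, each vertex is marked with probability at most $\delta'$, and the expected number of added edges is at most $|A|+2s'|Z_B|$.

Treat $Z_A\times B$ in the same way in the mirror. This adds at most $|B|+2s'|Z_A|$ edges in conditional expectation. The new failed vertices are those marked in either of the two steps, so each vertex fails with probability at most $2\delta'$. A pair with no newly failed end is covered by $S$ if both ends are outside $Z$, and by one of the two steps otherwise. The expected total size is at most $sN+N+2s'\,\mathbb{E}|Z|\le(s+1+2s'\delta)N$.
\end{proof}

Iterating this lemma produces the Ackermann hierarchy, with constants that do not depend on the level.

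\begin{lemma}\label{lem:ackermann}
For all $k,j\ge1$, the triple $\bigl(2k+1,\ 18j,\ 1/(5\Ack_k(j))\bigr)$ is achievable.
\end{lemma}

\begin{proof}
First note that $\Ack_k(j+1)\ge2\Ack_k(j)$ for all $k,j$. This is clear for $k=1$. If it holds for $k$, then $\Ack_k(y)\ge2^y\ge2y$ for all integers $y\ge1$, which gives it for $k+1$.

We use induction on $k$ and, for fixed $k$, on $j$. For $k=1$, apply Lemma~\ref{lem:sample} with $\ell=9j$. Since $(3/4)^9<1/10$, the failure probability is at most $10^{-j}\le1/(5\cdot2^j)$. The case $j=1$ follows from the case $k=j=1$, because $\Ack_k(1)=2$ for all $k$.

To pass from $(k+1,j)$ to $(k+1,j+1)$, let $x=\Ack_{k+1}(j)\ge2$. By induction, the triples
\[
\Bigl(2k+3,\ 18j,\ \frac1{5x}\Bigr)\qquad\text{and}\qquad\Bigl(2k+1,\ 18(x+1),\ \frac1{5\Ack_k(x+1)}\Bigr)
\]
are achievable. Lemma~\ref{lem:boost} combines them into a triple with $2k+3$ hops whose other two entries are
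\[
18j+1+\frac{36(x+1)}{5x}\le18(j+1)
\quad\text{and}\quad
\frac{2}{5\Ack_k(x+1)}\le\frac1{5\Ack_k(x)}=\frac1{5\Ack_{k+1}(j+1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hops}]
Consider a bi-clique with $n$ vertices per side, and let $j=\alpha_k(n)$. Lemma~\ref{lem:ackermann} gives a random pair $(S,Z)$ with $\mathbb{E}|S|\le36jn$ and $\mathbb{E}|Z|\le2n/(5n)<1$. Add all edges incident to $Z$. The result is a $(2k+1)$-bi-spanner in every outcome, and its expected size is at most $36jn+n\le37jn$. So some outcome has at most $37jn$ edges. For $k=\alpha(n)$, we have $j\le3$. The statements for cliques follow from Observation~\ref{obs:project}.
\end{proof}

\section{Conclusion}

We have halved the best upper bound on the size of spanners in temporal cliques. The worst-case size now lies between $2n-4$ and $7n/2-5$, and we do not determine it. Both cases of our recursion use up their whole budget when $q=p$ and $m=k$, so moving the split point is not enough to improve the analysis. One possible source of further savings is the star of the slow source, which the next level of the recursion does not use.

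For short paths, the gap to linear size is now a factor of $\log n$ at three hops and $\log^*n$ at five. The question from~\cite{BBBDZ} of whether linear-size $3$-spanners always exist remains open. We also do not know whether some other constant number of hops allows linear size. By Theorem~\ref{thm:hops}, a lower bound for $2k+1$ hops can exceed $n$ by a factor of at most $\bigO(\alpha_k(n))$.

\end{document}
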